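\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Elementary Enumeration of Factorizations of an $N$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Jackson and Vassilieva that counts the
factorizations of a long cycle into three permutations by their numbers of
cycles. The generating polynomial is determined by its symmetry, its leading
coefficient and some of its integer zeros, and the pigeonhole principle supplies
these zeros. The proof needs no characters, maps or trees, and it works for any
number of factors.
\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma_N=(1\,2\,\ldots\,N)$, an element of the symmetric group $S_N$.
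We study the number $M(n_1,n_2,n_3,N)$ of triples
$(\alpha_1,\alpha_2,\alpha_3)$ in $S_N$ such that
$\alpha_1\alpha_2\alpha_3=\gamma_N$ and $\alpha_i$ has $n_i$ cycles.
Harer and Zagier \cite{HZ} solved the analogous problem for two factors, one of
them an involution without fixed points. Their formula was proved
combinatorially by Lass \cite{L} and by Goulden and Nica \cite{GN}.
Jackson \cite{J2} found the generating polynomial for any number of
unrestricted factors. The character-theoretic derivation of his formula is
brief, but it rests on the formula of Frobenius for products of conjugacy
classes, on the values of the irreducible characters at a long cycle, and on the
evaluation of the hook characters. For two factors, bijective proofs were given
by Schaeffer and Vassilieva \cite{SV} and by Chapuy, F\'eray and Fusy
\cite{CFF}, and Chen \cite{C} gave another proof by characters.
Vassilieva treated three factors in \cite{V1}, by a bijection with decorated
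cactus trees followed by multivariate Lagrange inversion, and extended this
method to more factors in \cite{V2}. Bernardi and Morales \cite{BM1,BM2} proved
Jackson's general formula by a chain of bijections and a probabilistic version of
the matrix-tree theorem. The survey \cite[Section 4.1]{FMRY} lists a simple
combinatorial proof of that formula as an open problem.

Our approach is to recognize the generating polynomial from its zeros. We use
only the pigeonhole principle, the sign of a permutation, Vandermonde's
convolution, and the fact that a nonzero polynomial of degree less than $N$ has
fewer than $N$ roots. The argument is not bijective. We have not found it in the
literature; its classical ingredients are credited in Remark~\ref{rem:credit}.
We prove the main theorem of \cite{V1}:

\begin{theorem}\label{th:main}
For every $N\geq 1$,
\begin{multline*}
\sum_{n_1,n_2,n_3\geq 1}\frac{M(n_1,n_2,n_3,N)}{N!^2}\,
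x_1^{n_1}x_2^{n_2}x_3^{n_3}
=\sum_{p_1,p_2,p_3\geq 1}\binom{x_1}{p_1}\binom{x_2}{p_2}\binom{x_3}{p_3}\\
\times\binom{N-1}{p_3-1}\sum_{a\geq 0}
\binom{N-p_2}{p_1-1-a}\binom{N-p_3}{a}\binom{N-1-a}{N-p_2}.
\end{multline*}
\end{theorem}

\noindent{\bf Outline and notation}\\
\indent Section~\ref{sec:objects} defines two sequences of polynomials, and
Section~\ref{sec:zeros} gives three properties that at most one sequence can
have. Section~\ref{sec:derivation} deduces Theorem~\ref{th:main} from the fact
that both sequences have them. This fact is proved in Section~\ref{sec:proof}.

The integer $N\geq1$ is fixed throughout, and $[n]=\{1,\ldots,n\}$.
Permutations are composed from right to left. We write $c(\alpha)$ for the number
of cycles of $\alpha$, and call $\alpha\in S_N$ \emph{long} if $c(\alpha)=1$.
Multiplying $\alpha$ by a transposition changes its sign, and hence the parity of
$c(\alpha)$. Finally, $\binom{x}{j}$ is $x(x-1)\cdots(x-j+1)/j!$ for $j\geq0$
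and is $0$ for $j<0$.

\section{Factorizations and Disjoint Families of Subsets}\label{sec:objects}

We let the number of factors vary, since the proof is an induction on it.

\begin{definition}
For $k\geq1$, put
\begin{align*}
F_k(x_1,\ldots,x_k)&=
\sum_{\substack{\alpha_1,\ldots,\alpha_k\in S_N\\
\alpha_1\cdots\alpha_k=\gamma_N}}\ \prod_{i=1}^k x_i^{c(\alpha_i)},\\
G_k(x_1,\ldots,x_k)&=N!^{k-1}
\sum_{\substack{A_1,\ldots,A_k\subseteq[N-1]\\
A_1\cap\cdots\cap A_k=\emptyset}}\ \prod_{i=1}^k\binom{x_i}{|A_i|+1}.
\end{align*}
In the second sum only the intersection of all $k$ sets has to be empty.
\end{definition}

\begin{example}\label{ex:three}
For $N=3$, the six factorizations of $(1\,2\,3)$ into two factors give
$F_2(x,y)=x^3y+3x^2y^2+xy^3+xy$. The nine pairs of disjoint subsets of $[2]$ give
\[
G_2(x,y)=6\Bigl(xy+2\tbinom{x}{2}y+2x\tbinom{y}{2}
+2\tbinom{x}{2}\tbinom{y}{2}+\tbinom{x}{3}y+x\tbinom{y}{3}\Bigr),
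\]
which is the same polynomial.
\end{example}

\section{A characterization by zeros}\label{sec:zeros}

\begin{definition}
A sequence $(P_k)_{k\geq1}$ of real polynomials $P_k(x_1,\ldots,x_k)$ is
\emph{admissible} if $P_1=x_1$ and, for every $k\geq2$:
\begin{itemize}
\item[(i)] $P_k$ is symmetric and has degree at most $N$ in each variable;
\item[(ii)] the coefficient of $x_k^N$ in $P_k$ is $P_{k-1}$;
\item[(iii)] $P_k(r,x_2,\ldots,x_{k-1},-s)=0$ for all integers $r,s\geq0$ with
$r+s\leq N$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:unique}
There is at most one admissible sequence.
\end{lemma}

\begin{proof}
Let $(P_k)$ and $(Q_k)$ be admissible. Then $P_1=Q_1$. Suppose that $k\geq2$ and
$P_{k-1}=Q_{k-1}$. Fix real values of $x_2,\ldots,x_{k-1}$ and let
\[
D(x,y)=(P_k-Q_k)(x,x_2,\ldots,x_{k-1},y).
\]
By (i) and (ii), $D$ is symmetric and has degree less than $N$ in each variable.

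We show by induction on $r=0,1,\ldots,N$ that $D(r,y)$ is the zero polynomial.
It vanishes at $y=r-N,\ldots,0$ by (iii). It also vanishes at
$y=1,\ldots,r-1$, because there $D(r,y)=D(y,r)=0$ by the induction hypothesis.
This makes at least $N$ roots, so $D(r,y)$ is zero.

For each $y$, the polynomial $D(x,y)$ therefore has the roots $x=0,\ldots,N$.
Hence $D=0$ and $P_k=Q_k$.
\end{proof}

\section{Derivation of the main formula}\label{sec:derivation}

The next theorem is proved in Section~\ref{sec:proof}. The identity $F_k=G_k$ is
Jackson's formula \cite{J2}.

\begin{theorem}\label{th:equal}
The sequences $(F_k)$ and $(G_k)$ are admissible. Consequently $F_k=G_k$ for all
$k\geq1$.
\end{theorem}

The left side of Theorem~\ref{th:main} is $F_3/N!^2$. By the following lemma its
right side is $G_3/N!^2$, so Theorem~\ref{th:main} is the case $k=3$ of
Theorem~\ref{th:equal}.

\begin{lemma}\label{lem:count}
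Let $p_1,p_2,p_3\geq1$. The number of triples of subsets of $[N-1]$ with
$|A_i|=p_i-1$ and $A_1\cap A_2\cap A_3=\emptyset$ is
\[
\binom{N-1}{p_3-1}\sum_{a\geq0}
\binom{N-p_3}{a}\binom{N-1-a}{N-p_2}\binom{N-p_2}{p_1-1-a}.
\]
\end{lemma}

\begin{proof}
If $p_2>N$ or $p_3>N$, both quantities are zero. Otherwise, choose in turn the
set $A_3$; the set $B=A_1\cap A_2$, of some size $a$, outside $A_3$; the set
$C=[N-1]\setminus A_2$, of size $N-p_2$, outside $B$; and the set
$A_1\setminus A_2$, of size $p_1-1-a$, inside $C$. These four choices give the
four binomial coefficients, in the order written.
\end{proof}

\section{Proof of admissibility}\label{sec:proof}

The equalities $F_1=G_1=x_1$ are immediate. Let $k\geq2$, and let $r,s\geq0$ be
integers with $r+s\leq N$.

\medskip
\noindent{\bf Subsets}\\
Property (i) is clear for $G_k$. The only terms of degree $N$ in $x_k$ are those
with $A_k=[N-1]$. For them the condition on the sets becomes
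$A_1\cap\cdots\cap A_{k-1}=\emptyset$, and $\binom{x_k}{N}$ has leading
coefficient $1/N!$. This gives (ii).

For (iii), fix $A_1,\ldots,A_{k-1}$ and put $n=N-|A_1\cap\cdots\cap A_{k-1}|$.
Then $A_k$ ranges over all subsets of a set of size $n-1$, and Vandermonde's
convolution gives
\begin{equation}\label{eq:vdm}
\sum_{A_k}\binom{x_k}{|A_k|+1}
=\sum_{j=0}^{n-1}\binom{n-1}{j}\binom{x_k}{j+1}
=\frac{x_k(x_k+1)\cdots(x_k+n-1)}{n!}.
\end{equation}
If $|A_1|\geq r$, the factor $\binom{x_1}{|A_1|+1}$ vanishes at $x_1=r$.
If $|A_1|<r$, then $n>N-r\geq s$, so \eqref{eq:vdm} vanishes at $x_k=-s$.
Thus $(G_k)$ is admissible.

\medskip
\noindent{\bf Factorizations}\\
Replacing $(\alpha_i,\alpha_{i+1})$ by
$(\alpha_i\alpha_{i+1}\alpha_i^{-1},\alpha_i)$ is a bijection that preserves the
product and exchanges the two numbers of cycles. So $F_k$ is symmetric. A
permutation in $S_N$ has at most $N$ cycles, and only the identity has $N$.
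This gives (i) and (ii).

We turn to (iii). The $(N-1)!$ long permutations are all conjugate, so
$(N-1)!\,F_k$ is the sum of $\prod_i x_i^{c(\alpha_i)}$ over all $k$-tuples whose
product is long. Fix the middle factors and put
$\sigma=\alpha_2\cdots\alpha_{k-1}$ (the identity if $k=2$). Property (iii) then
follows from the next lemma, which completes the proof of
Theorem~\ref{th:equal}.

\begin{lemma}\label{lem:zero}
For every $\sigma\in S_N$ and all integers $r,s\geq0$ with $r+s\leq N$,
\[
Z:=\sum_{\substack{\alpha,\beta\in S_N\\ \alpha\sigma\beta\ \mathrm{long}}}
r^{c(\alpha)}(-s)^{c(\beta)}=0.
\]
\end{lemma}

\begin{proof}
Let $\tau\in S_N$ have cycle lengths $\ell_1,\ldots,\ell_m$. The sets
$U\subseteq[N]$ with $\tau(U)=U$ are the unions of cycles of $\tau$, so
\[
\varphi(t):=\prod_{i=1}^m(1-t^{\ell_i})
=\sum_{U:\ \tau(U)=U}(-1)^{c(\tau|_U)}\,t^{|U|}.
\]
We have $\varphi(1)=0$, while $\varphi'(1)$ is $-N$ if $m=1$ and $0$ if $m>1$.
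Computing $r\varphi(1)-\varphi'(1)$ gives
\begin{equation}\label{eq:long}
\sum_{U:\ \tau(U)=U}(r-|U|)\,(-1)^{c(\tau|_U)}=
\begin{cases}N&\text{if $\tau$ is long,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Next, $r^{c(\alpha)}$ counts the colorings $f:[N]\to[r]$ with $f\circ\alpha=f$,
and $s^{c(\beta)}$ counts the colorings $g:[N]\to[s]$ with $g\circ\beta=g$.
Applying \eqref{eq:long} to $\tau=\alpha\sigma\beta$ and exchanging the sums, we
get
\[
NZ=\sum_{f,g,U}(r-|U|)\sum_{(\alpha,\beta)}(-1)^{c(\beta)+c(\tau|_U)}.
\]
The outer sum is over all $f:[N]\to[r]$, $g:[N]\to[s]$ and $U\subseteq[N]$. The
inner sum is over the pairs with $f\circ\alpha=f$, $g\circ\beta=g$ and
$\tau(U)=U$. Fix $f$, $g$ and $U$. There are three cases.
\begin{itemize}
\item If $|U|=r$, the factor $r-|U|$ is zero.

\item If $|U|>r$, fix distinct $u,v\in U$ with $f(u)=f(v)$. Replace $\alpha$ by
$(u\,v)\alpha$, so that $\tau$ becomes $(u\,v)\tau$. This involution preserves
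the three conditions, leaves $\beta$ unchanged, and multiplies $\tau|_U$ by a
transposition. It reverses the sign, so the inner sum is zero.

\item If $|U|<r$, then $N-|U|>s$, so we can fix distinct $u,v\notin U$ with
$g(u)=g(v)$. Replace $\beta$ by $\beta(u\,v)$, so that $\tau$ becomes
$\tau(u\,v)$. This involution preserves the three conditions, leaves $\tau|_U$
unchanged, and multiplies $\beta$ by a transposition. It reverses the sign, so
the inner sum is zero.
\end{itemize}
Hence $Z=0$.
\end{proof}

\begin{remark}\label{rem:credit}
Several of the devices above are borrowed, though no result of the following
works is used in the proof. Coloring cycles in order to evaluate the generating
polynomial at positive integers goes back to \cite{HZ,L}. The polynomial
$\varphi(t)/(1-t)$ is the classical signed generating function of the hook
characters, used for factorization problems by Jackson \cite{J1} and Zagier
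\cite{Z}. Cancellation by a transposition found through the pigeonhole principle
is the standard argument for Young symmetrizers \cite[Section 4.2]{FH}, and Kim
\cite{K} applies sign-reversing involutions to permutations with colored cycles.
Characterizing a symmetric polynomial by its leading part and its zeros is
familiar from shifted Schur functions \cite{O}. In the language of characters,
Lemma~\ref{lem:zero} reflects the fact that a hook with at most $r$ rows and at
most $s$ columns has fewer than $r+s$ cells. What we add is the observation that
these zeros, together with (i) and (ii), determine the formula, and that
\eqref{eq:long} produces them directly.
\end{remark}

\end{document}
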